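\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\begin{center}
{\Large\bf Anti-concentration and convergence in law\\ in Wiener chaoses of unbounded order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}:
The Carbery--Wright inequality deteriorates with the degree, and so does the regularity theory of Wiener chaos that is built on it. We prove that, on a Wiener chaos, the degree can be replaced by the fourth moment. For all $K$ and $p>0$ there is $\varepsilon>0$ such that every multiple Wiener--It\^o integral $F$, \emph{of any order}, with $E[F^2]=1$ and $E[F^4]\le K$, falls in any given set of Lebesgue measure $\varepsilon$ with probability at most $p$. Consequently, if multiple integrals of arbitrary orders with bounded fourth moments converge in law, then either the limit is $0$, or it has a density and the convergence holds in total variation. We also give an explicit small ball bound, in which the order $q$ enters only through $\log q$. For holomorphic polynomials, the explicit bound does not involve the degree at all.

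\medskip
\noindent{\bf Keywords}: Convergence in law; Wiener chaos; Carbery--Wright inequality; small ball probabilities; zero-one law; total variation.

\medskip
\noindent{\bf Mathematics Subject Classification}: 60F05, 60G15, 60H05, 60H07, 60E15.\par}

\section{Introduction}

Let $G_1,G_2,\ldots$ be independent $m\times m$ matrices with independent $\mathcal N(0,1)$ entries, and look at one entry of their product,
\[
F_{m,q}=m^{-(q-1)/2}\,(G_q\cdots G_1)_{11}.
\]
This random variable belongs to the $q$th Wiener chaos. It is distributed as $N\sqrt V$, where $N\sim\mathcal N(0,1)$ is independent of $V$, and $V$ is a product of $q-1$ independent $\chi^2_m/m$ variables. Thus $E[F_{m,q}^2]=1$ and $E[F_{m,q}^4]=3(1+2/m)^{q-1}$. When $m\to\infty$ and $q/m\to c>0$, the fourth moment stays bounded and
\[
F_{m,q}\overset{\rm law}{\to}N\exp\big(\sqrt{c/2}\,N'-c/2\big),
\]
with $N'$ an independent copy of $N$ (see \cite{HN} for general results of this kind). The $L^r$ norms of the limit grow exponentially in $r$, so it is not a limit in any fixed chaos. Letting the order grow therefore creates new laws, even under a bound on the fourth moment.

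\bigskip

In \cite{NP12}, Nourdin and Poly asked for the limits in law of sequences in a given Wiener chaos. They found them all for the second chaos, and observed that each of them, except $0$, has a density. For bounded orders, the picture is by now complete. Herry, Malicet and Poly \cite{HMP} proved that every limit is again a Gaussian polynomial, and Assaad \cite{As} studied the representation and realization of these limits. Nonzero limits are absolutely continuous and the convergence holds in total variation \cite{NP13}, which is the asymptotic form of a theorem of Shigekawa \cite{Sh}. The example above leads to the following question:
\begin{equation}\label{question}
\mbox{\it Do limit laws remain absolutely continuous when the order is unbounded?}
\end{equation}
For the Gaussian limit the answer has long been known, since the total variation bound in the fourth moment theorem of Nualart and Peccati \cite{NuPe} is uniform in the order \cite[Chapter 5]{NPbook}. For a general limit, the argument of \cite{NP13} rests on the inequality of Carbery and Wright \cite{CW}: a Gaussian polynomial of degree $q$ with $E[F^2]=1$ satisfies
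\begin{equation}\label{CW}
P(|F|\le\varepsilon)\le Cq\,\varepsilon^{1/q}.
\end{equation}
This says nothing as $q\to\infty$. Moreover, no bound on moments can repair it for general polynomials, since these approximate indicator functions in every $L^r$, $r<\infty$.

\bigskip

Our main result, Theorem \ref{main}, is that elements of a single chaos behave quite differently. For every $K$,
\begin{equation}\label{intro-main}
\lim_{\varepsilon\to0}\ \sup_{q\ge1}\ \sup\big\{P(|F|\le\varepsilon):\ F\in\mathcal H_q,\ E[F^2]=1,\ E[F^4]\le K\big\}=0,
\end{equation}
where $\mathcal H_q$ is the $q$th Wiener chaos. The same holds for Hilbert-valued $F$. Applying this to the Malliavin derivative, we answer (\ref{question}) positively under a fourth moment bound, and we obtain convergence in total variation (Theorem \ref{tv}). In a fixed chaos the fourth moment bound follows from tightness, so the corresponding statements of \cite{NP12,NP13} for multiple integrals are special cases. To our knowledge, (\ref{intro-main}) is new for every $K>3$.

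The proof of (\ref{intro-main}) is by contradiction and gives no explicit $\varepsilon$. We therefore complement it with Theorem \ref{quant}. For fixed $p$, inequality (\ref{CW}) ensures $P(|F|<\varepsilon)\le p$ when $\log(1/\varepsilon)$ is of order $q\log q$. We show that
\[
\log(1/\varepsilon)\ \mbox{ of order }\ \log q\cdot\log K\cdot\log\log K
\]
is enough. In particular, if $K$ is polynomial in $q$, then $|F|$ is at least quasi-polynomial in $1/q$ with probability $1-p$, whereas (\ref{CW}) only gives $q^{-O(q)}$. For holomorphic polynomials the factor $\log q$ disappears and the bound is optimal.

\bigskip

The model for the proof is the classical zero-one law for polynomials: a polynomial is analytic along lines, so its zero set is almost invariant under translations, hence trivial. Fixed translations are useless here, since for large $q$ most of the randomness of $F$ is spread over many directions. We write the Gaussian vector as the endpoint $B_1$ of a Brownian motion and move it along \emph{adapted} lines $\lambda\mapsto B_1+\lambda\int_0^1u_t\,dt$. The difficulty is that $F$ may depend on all the time scales $1-t\approx2^{-j}$, $j\le\log_2q$, and their number is unbounded. We prove that $F$ is asymptotically analytic along two kinds of adapted lines: those which use a single, possibly random, scale, and those of gradient type which put little weight on each scale. These two kinds turn out to be enough.

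Several ingredients come from earlier work. Positivity properties of the four-point function of chaotic variables, close in spirit to Lemma \ref{fourpoint}, are exploited in \cite{MNPP}. The passage from small ball estimates for the Malliavin derivative to total variation follows the scheme of \cite{NP13}. Section 4 uses F\"ollmer's drift \cite{Fo,Le}, which Eldan and Lee \cite{EL} applied to a different anti-concentration problem. Dimension-free bounds for sublevel sets of analytic functions, in terms of their growth on a ball, are due to Nazarov, Sodin and Volberg \cite{NSV}.

\bigskip

Section 2 fixes the notation and contains the estimate on derivatives that is used throughout. Section 3 contains the results that are uniform in the order, and Section 4 the explicit bounds.

\section{Preliminaries}

Norms of matrices and tensors are Hilbert--Schmidt norms. For standard facts on Wiener chaos and Malliavin calculus, see \cite{NPbook}.

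\subsection{Chaotic vectors}

A \emph{chaotic vector} is a finite or countable family $F=(F^\alpha)$ with $F^\alpha\in\mathcal H_{q_\alpha}$, the orders $q_\alpha\ge0$ being arbitrary. We put $|F|^2=\sum_\alpha(F^\alpha)^2$, and we denote by $\cC(K)$ the set of chaotic vectors with $E|F|^2=1$ and $E|F|^4\le K$. By the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
P(|F|^2\ge1/2)\ge1/(4K),\qquad F\in\cC(K).
\end{equation}

Keeping finitely many coordinates and conditioning on finitely many elements of an orthonormal basis of $\mathcal H_1$ preserves the orders, does not increase $E|F|^4$, and approximates $F$ in $L^2$. To bound $P(|F|<\varepsilon)$ we may thus assume, after replacing $K$ by $2K$, that $F$ is a polynomial map from $\R^d$ to a Euclidean space, evaluated at a standard Gaussian vector, and that
\begin{equation}\label{eigen}
\sum_{i=1}^d\partial_i^2F^\alpha(x)-x\cdot\nabla F^\alpha(x)=-q_\alpha F^\alpha(x).
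\end{equation}
We make this assumption everywhere except in the proof of Theorem \ref{tv}. For a $k$-tensor $T$, we write $\nabla^kF[T]$ for the vector with coordinates $\langle\nabla^kF^\alpha,T\rangle$.

\subsection{Adapted shifts}

Let $(B_t)_{t\in[0,1]}$ be a Brownian motion in $\R^d$ for a filtration $(\cF_t)$. A \emph{drift} is a progressively measurable process $u$ in $\R^d$ whose energy $S=\int_0^1|u_t|^2dt$ is bounded by a constant $S_0$. We set
\[
\xi_t=\int_0^tu_s\,ds,\qquad\varphi=\int_0^1u_s\cdot dB_s,\qquad X^\lambda=B_1+\lambda\xi_1,
\]
\[
\cE^\lambda_t=\exp\Big(-\lambda\int_0^tu_s\cdot dB_s-\frac{\lambda^2}2\int_0^t|u_s|^2ds\Big).
\]
For real $\lambda$, let $E^\lambda[Y]=E[\cE_1^\lambda Y]$. By Girsanov's theorem, $B+\lambda\xi$ is an $(\cF_t)$-Brownian motion under $E^\lambda$. Both $E[(\cE_1^\lambda)^2]$ and $E[1/\cE_1^\lambda]$ are at most $e^{\lambda^2S_0}$, so that
\begin{equation}\label{contig}
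E|Y|\le e^{\lambda^2S_0/2}(E^\lambda Y^2)^{1/2},\qquad E^\lambda|Y|\le e^{\lambda^2S_0/2}(EY^2)^{1/2}.
\end{equation}
We shall use the dyadic times
\[
t_j=1-2^{-j},\qquad\tau_j=t_{j+1}-t_j=2^{-j-1},\qquad j\ge0 .
\]

\subsection{Derivatives of a chaotic vector}

Fix $F\in\cC(K)$. For $t\in[0,1]$ and $k\ge1$, define
\[
m(t)=E\Big[\big(E[\,|F(B_1)|^2\mid B_t]\big)^2\Big],\qquad
\gamma_k(t,x)=\sum_\alpha E\big[(\nabla^kF^\alpha\otimes\nabla^kF^\alpha)(x+B_1-B_t)\big].
\]
The function $m$ increases from $1$ to $E|F|^4$. Hence the numbers $r_j=(m(t_{j+1})-m(t_j))^{1/2}$ satisfy
\begin{equation}\label{sumr}
\sum_{j\ge0}r_j^2\le K .
\end{equation}
The next lemma shows that the increments of $m$ control all derivatives, whatever the orders.

\begin{lemma}\label{fourpoint}
For $k\ge1$ and $0\le t\le t+s\le1$,
\[
s^{2k}\,E\|\gamma_k(t,B_t)\|^2\le(k!)^2\,\big(m(t+s)-m(t)\big).
\]
\end{lemma}

\begin{proof}
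Let $f^\alpha$ be the top degree part of $F^\alpha$. It is homogeneous of degree $q_\alpha$, and $F^\alpha=\exp(-\frac12\sum_i\partial_i^2)f^\alpha$. Write $\nabla_{ij}=\nabla_{x_i}\cdot\nabla_{x_j}$. If $X_1,\ldots,X_4$ are jointly Gaussian standard vectors with cross-covariances $c_{ij}I_d$, then
\[
E\prod_{i=1}^4F^{\alpha_i}(X_i)=\exp\Big(\sum_{i<j}c_{ij}\nabla_{ij}\Big)\prod_{i=1}^4f^{\alpha_i}(x_i)\Big|_{x=0}
\]
(the diagram formula), and the same holds for derivatives. Consider the polynomial
\[
\Psi(b,c)=\sum_{\alpha,\beta}e^{\nabla_{12}+\nabla_{34}+b(\nabla_{13}+\nabla_{24})+c(\nabla_{14}+\nabla_{23})}
f^\alpha(x_1)f^\alpha(x_2)f^\beta(x_3)f^\beta(x_4)\Big|_{x=0}.
\]
Take for $X_1=X_2$ and $X_3=X_4$ two copies of $B_1$ which are conditionally independent given $B_t$. This gives $\Psi(t,t)=m(t)$. Expanding $e^{s\nabla_{13}}e^{s\nabla_{24}}$, it also gives
\[
\Psi(t+s,t)=\sum_{i,j\ge0}\frac{s^{i+j}}{i!\,j!}\,E\Big\|\sum_\alpha E\big[(\nabla^iF^\alpha\otimes\nabla^jF^\alpha)(B_1)\mid B_t\big]\Big\|^2 .
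\]
Keeping the terms $(0,0)$ and $(k,k)$, we see that it suffices to prove $\Psi(t+s,t)\le\Psi(t+s,t+s)$.

Let $g_r^{\alpha\beta}(x,y)=(\nabla_x\cdot\nabla_y)^rf^\alpha(x)f^\beta(y)/r!$, a homogeneous polynomial of degree $q_\alpha+q_\beta-2r$ on $\R^{2d}$. Grouping the variables as $(x_1,x_4)$ and $(x_2,x_3)$, we get
\[
\Psi(b,c)=\sum_{\alpha,\beta}\sum_{r,r'}c^{r+r'}\sum_{l\ge0}\frac1{l!}\big\langle\nabla^lg_r^{\alpha\beta}(0),\,\Sigma_b^{\otimes l}\,\nabla^lg_{r'}^{\alpha\beta}(0)\big\rangle,
\qquad\Sigma_b=\begin{pmatrix}I_d&bI_d\\bI_d&I_d\end{pmatrix}.
\]
By homogeneity, the terms with $r\ne r'$ vanish. For $b\in[0,1]$ the matrix $\Sigma_b$ is nonnegative, so the remaining coefficients are nonnegative. Thus $\Psi(b,\cdot)$ is nondecreasing on $\R_+$.
\end{proof}

We shall use this in the following form.

\begin{lemma}\label{deriv}
Let $u$ be a drift, $\lambda\in\R$, $j\ge0$ and $k\ge1$. Let $T$ be a $k$-tensor and $Q$ a nonnegative symmetric matrix, both $\cF_{t_j}$-measurable. Then
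\begin{align}
E^\lambda\big|\nabla^kF(X^\lambda)[T]\big|^2&\le k!\,\tau_j^{-k}\,r_j\,(E^\lambda\|T\|^4)^{1/2},\label{d1}\\
E^\lambda\sum_\alpha\nabla F^\alpha(X^\lambda)\cdot Q\nabla F^\alpha(X^\lambda)&\le\tau_j^{-1}\,r_j\,(E^\lambda\|Q\|^2)^{1/2}.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
Condition on $\cF_{t_j}$ and put $x=B_{t_j}+\lambda\xi_{t_j}$. The left-hand sides equal $E^\lambda\langle T\otimes T,\gamma_k(t_j,x)\rangle$ and $E^\lambda\langle Q,\gamma_1(t_j,x)\rangle$. Under $E^\lambda$, the law of $x$ is $\mathcal N(0,t_jI_d)$. Apply the Cauchy--Schwarz inequality and Lemma \ref{fourpoint} with $s=\tau_j$.
\end{proof}

\subsection{Three classical inequalities}

\begin{enumerate}
\item[-] \emph{Remez's inequality} \cite[Section 5.1]{BE}. If $\pi$ is a real polynomial of degree at most $k$ and $L\subset[0,1]$ has measure at least $\kappa$, then $\sup_{[0,1]}|\pi|\le(4/\kappa)^k\sup_L|\pi|$. Composing with linear forms extends it to vector-valued polynomials.
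\item[-] \emph{Cartan's estimate} \cite[Chapter I, Theorem 11]{Lev}. Let $g$ be entire, with $g(1)=1$ and $|g|\le e^\Lambda$ on $\{|z-1|\le2e\}$, and let $\eta\in(0,1)$. Then $\log|g|\ge-\Lambda\,(2+\log\frac{3e}{2\eta})$ on $\{|z-1|\le1\}$, outside discs whose radii sum to at most $4\eta$.
\item[-] \emph{The energy inequality}. If $(Y_j)$ is nonnegative, adapted to a filtration $(\mathcal G_j)$, and $E[\sum_{i\ge j}Y_i\mid\mathcal G_j]\le c$ for all $j$, then $E(\sum_jY_j)^r\le r!\,c^r$ for all integers $r\ge1$. Indeed, $(\sum_jY_j)^r\le r!\sum_{j_1\le\cdots\le j_r}Y_{j_1}\cdots Y_{j_r}$, and one conditions $r$ times.
\end{enumerate}

\section{Our results uniformly in the order}

We begin with the small ball theorem.

\begin{theorem}\label{main}
For all $K\ge1$ and $p>0$ there exists $\varepsilon=\varepsilon(K,p)>0$ such that $P(|F|<\varepsilon)\le p$ for every $F\in\cC(K)$.
\end{theorem}

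It yields the following answer to (\ref{question}).

\begin{theorem}\label{tv}
\begin{enumerate}
\item[(i)] For all $K$ and $p>0$ there exists $\varepsilon>0$ with the following property. If $q\ge1$, $F\in\mathcal H_q$, $E[F^2]=1$ and $E[F^4]\le K$, then $P(F\in L)\le p$ for every Borel set $L$ of Lebesgue measure at most $\varepsilon$.
\item[(ii)] Let $F_n\in\mathcal H_{q_n}$, with arbitrary orders $q_n\ge1$ and $\sup_nE[F_n^4]<\infty$, converge in law to $F_\infty$. Then either $F_\infty=0$ a.s., or $F_\infty$ has a density and $F_n\to F_\infty$ in total variation.
\end{enumerate}
\end{theorem}

The bound on the fourth moment cannot simply be dropped from Theorem \ref{main}: a product of $q$ independent standard Gaussians has variance $1$ and tends to $0$ in probability.

\bigskip

The proof of Theorem \ref{main} relies on three lemmas. The first says that the limiting zero set is invariant under shifts along which the functions are asymptotically analytic. Let $F_n\in\cC(K)$ be defined on $\R^{d_n}$ and let $u_n$ be drifts of energy at most $1$. We omit the index $n$ from $B$, $X^\lambda$, $\varphi$ and $\cE^\lambda$. We call $(u_n)$ \emph{admissible} if there are a tight sequence of real random variables $Y_n$ and, for each $k\ge1$, random vector-valued polynomials $\pi_{n,k}$ of degree at most $k$, such that
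\begin{equation}\label{adm}
\delta_k:=\limsup_{n\to\infty}\sup_{\lambda\in[0,1]}\big\|e^{\lambda Y_n}F_n(X^\lambda)-\pi_{n,k}(\lambda)\big\|_{L^2}
\quad\mbox{satisfies}\quad\delta_k^{1/k}\to0 .
\end{equation}

\begin{lemma}\label{invariance}
Suppose that $|F_n(B_1)|\to R$ in law. Let $\varepsilon_n\to0$ be such that the events $A_n=\{|F_n(B_1)|\le\varepsilon_n\}$ satisfy $P(A_n)\to P(R=0)$. Then $E[\1_{A_n}\varphi]\to0$ for every admissible sequence of drifts.
\end{lemma}

\begin{proof}
Put $A_n^\lambda=\{|F_n(X^\lambda)|\le\varepsilon_n\}$. Fix $\kappa>0$, and let $I_n$ be the event that $A_n^\lambda$ occurs for a set of $\lambda\in[0,1]$ of measure at least $\kappa$. Let $\omega(\lambda)=|e^{\lambda Y_n}F_n(X^\lambda)-\pi_{n,k}(\lambda)|$ and $\bar\omega=\int_0^1\omega(\lambda)d\lambda$. On $I_n$, Markov's inequality provides a set of measure at least $\kappa/2$ on which $|\pi_{n,k}|\le\varepsilon_ne^{|Y_n|}+2\bar\omega/\kappa$. By Remez's inequality, for each $\lambda\in[0,1]$,
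\[
\1_{I_n}|F_n(X^\lambda)|\le e^{|Y_n|}\Big(\omega(\lambda)+(8/\kappa)^k\big(\varepsilon_ne^{|Y_n|}+2\bar\omega/\kappa\big)\Big).
\]
Let $n\to\infty$ and then $k\to\infty$. By (\ref{adm}), the left-hand side tends to $0$ in probability. Moreover, by (\ref{contig}),
\[
\limsup_nP\big(\varepsilon_n<|F_n(X^\lambda)|\le\eta\big)\le e^{1/2}P(0<R\le\eta)^{1/2},
\]
which vanishes as $\eta\to0$. Hence $P(I_n\setminus A_n^\lambda)\to0$ for each $\lambda\in[0,1]$. On the other hand, $\int_0^1P(A_n^\lambda\setminus I_n)d\lambda\le\kappa$ by definition. Letting $\kappa=\kappa_n$ tend to $0$ slowly enough, we obtain events $I_n$ such that
\begin{equation}\label{In}
P(I_n\setminus A_n)\to0\qquad\mbox{and}\qquad\int_0^1E|\1_{A_n^\lambda}-\1_{I_n}|\,d\lambda\to0 .
\end{equation}

Girsanov's theorem gives $E^\lambda[\1_{A_n^\lambda}]=P(A_n)$. By (\ref{In}) and (\ref{contig}), the functions
\[
\psi_n(\lambda)=E\big[\1_{I_n}e^{-\lambda\varphi-\lambda^2S/2}\big]-P(A_n)
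\]
therefore tend to $0$ in $L^1[0,1]$. Their first two derivatives are uniformly bounded because $S\le1$, so they tend to $0$ in $C^1[0,1]$. Evaluating at $0$ gives $P(I_n)-P(A_n)\to0$ and $E[\1_{I_n}\varphi]\to0$. The first of these facts and (\ref{In}) imply $E|\1_{I_n}-\1_{A_n}|\to0$. Since $E[\varphi^2]\le1$, the lemma follows.
\end{proof}

Next, let $A$ be any event depending only on $B_1$, and let $(\cF_t)$ be the natural filtration. Write $P(A\mid\cF_{t_j})=h_j(B_{t_j})$, where $h_j$ is smooth with bounded derivatives. From now on, $h_j$ and its derivatives are evaluated at $B_{t_j}$. Set
\[
\Delta_j=h_j-h_{j-1}\ \ (j\ge1),\qquad e_j=\sqrt{\tau_j}\,|\nabla h_j|,\qquad s_j=E[e_{j+1}^2\mid\cF_{t_j}]\ \ (j\ge0).
\]
Put $Z_j=(B_{t_{j+1}}-B_{t_j})/\sqrt{\tau_j}$. The sequence $(\nabla h_j)$ is a martingale, and Gaussian integration by parts gives
\begin{equation}\label{ibp}
\sqrt{\tau_j}\,\nabla h_j=E[\Delta_{j+1}Z_j\mid\cF_{t_j}],\qquad\sqrt{\tau_j}\,\nabla^2h_j=E[\nabla h_{j+1}\otimes Z_j\mid\cF_{t_j}].
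\end{equation}
The drifts of this section have the form $u_t=w_j/\sqrt{\tau_j}$ on $[t_j,t_{j+1})$, where $w_j$ is $\cF_{t_j}$-measurable. For these,
\begin{equation}\label{corr}
S=\sum_j|w_j|^2,\qquad E[\1_A\varphi]=\sum_jE\big[w_j\cdot\sqrt{\tau_j}\,\nabla h_j\big].
\end{equation}

\begin{lemma}\label{mart}
\begin{enumerate}
\item[(i)] $e_j\le1$, $s_j\le1$, $e_j^2\le2s_j$ and $\|\tau_j\nabla^2h_j\|^2\le2s_j$.
\item[(ii)] $E[\Delta_j^2]\le2E[e_j^2]$ and $E[\Delta_j^4]\le72E[e_j^4]$.
\item[(iii)] Each moment of $\sum_j\Delta_j^2$ and of $\sum_js_j$ is bounded by a universal constant.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{ibp}) and Bessel's inequality, $e_j^2\le E[\Delta_{j+1}^2\mid\cF_{t_j}]\le1$ and $\|\tau_j\nabla^2h_j\|^2\le2s_j$. Jensen's inequality gives $e_j^2\le2s_j$. This proves (i).

For a bounded, smooth and centered function $g$ of a standard Gaussian vector, the Poincar\'e inequality gives $Eg^2\le E|\nabla g|^2$ and
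\[
Eg^4\le4E[g^2|\nabla g|^2]+E|\nabla g|^4\le\tfrac12Eg^4+9E|\nabla g|^4 .
\]
Given $\cF_{t_{j-1}}$, the variable $\Delta_j$ is such a function of $Z_{j-1}$, with gradient of norm $\sqrt2\,e_j$. This proves (ii).

Finally, $E[\sum_{i\ge j}\Delta_i^2\mid\cF_{t_j}]\le2$ and $E[\sum_{i\ge j}s_i\mid\cF_{t_j}]\le E[\sum_{i\ge j+2}\Delta_i^2\mid\cF_{t_j}]\le1$. So (iii) follows from the energy inequality.
\end{proof}

We now construct the drift of gradient type. For a smooth function of finitely many values of $B$, let $\D=(\D_1,\ldots,\D_d)$ be its gradient in $x$, at $x=0$, under the substitution $B_s\mapsto B_s+sx$, $s\in[0,1]$. Thus $\D h_j=t_j\nabla h_j$. For an $\R^d$-valued function $\Phi$ of this type, growing at most exponentially together with its derivatives, Gaussian integration by parts reads
\begin{equation}\label{div}
E[\D\cdot\Phi]=E[B_1\cdot\Phi].
\end{equation}
Given $\beta\in(0,1]$ and an integer $J$, define, for $1\le j\le J$,
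\begin{equation}\label{gradrift}
v_j=\sqrt{\tau_j}\,\D\Delta_j,\qquad V_j=\sum_{l=1}^j|v_l|^2,\qquad\chi_j=\frac\beta{1+\beta^2V_j},\qquad w_j=\chi_jv_j,
\end{equation}
and let $w_j=0$ for the other values of $j$. The resulting drift is $u_t=\chi_j\D\Delta_j$ on $[t_j,t_{j+1})$. Its energy is at most $\int_0^\infty\beta^2(1+\beta^2v)^{-2}dv=1$.

The third lemma is the heart of the proof. It computes the covariance of $F$ along this drift when no single scale matters much.

\begin{lemma}\label{kernel}
Let $F\in\cC(K)$, let $u$ be the drift (\ref{gradrift}), and put $\Theta=\sum_{j\ge0}E[e_j^4]$. For $\lambda,\lambda'\in[0,1]$ and $\mu=(\lambda+\lambda')/2$,
\[
\Big|E^\mu\big[F(X^\lambda)\cdot F(X^{\lambda'})\big]-1\Big|\le C\,\Theta^{1/12},
\]
where $C$ depends only on $K$.
\end{lemma}

\begin{proof}
Constants $C$ depend only on $K$. There are four steps.

\medskip
{\it Step 1: size of the drift and of its derivative.} For $1\le l\le J$, let $b_l=(s_l+s_{l-1})^{1/2}\le\sqrt2$, and let $H_l=\tau_l\D^2\Delta_l=\tau_l(t_l^2\nabla^2h_l-t_{l-1}^2\nabla^2h_{l-1})$. By Lemma \ref{mart}(i), $|v_l|+\|H_l\|\le Cb_l$. We have
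\begin{equation}\label{Dchi}
\D\chi_j=-2\beta\chi_j^2\sum_{l=1}^j\tau_l^{-1/2}H_lv_l,
\end{equation}
and so $|\D\chi_j|\le C\tau_j^{-1/2}$. Let $M_l$ be the $\cF_{t_l}$-measurable matrix with entries $(M_l)_{ik}=\tau_l\D_iu_{t_l}^k$. Then $M_l=\chi_lH_l+\sqrt{\tau_l}\,\D\chi_l\otimes v_l$, whence $\|M_l\|\le Cb_l$.

Put $\Sigma_2=\sum_{l=1}^J(\Delta_l^2+b_l^2)$ and $\Sigma_4=\sum_{l=1}^J(\Delta_l^4+b_l^4)\le2\Sigma_2$. By Lemma \ref{mart} and Jensen's inequality, $\|\Sigma_2\|_{L^4}\le C$ and $E\Sigma_4\le C\Theta$. H\"older's inequality then gives $\|\Sigma_4\|_{L^2}\le C\Theta^{1/3}$. By (\ref{contig}),
\begin{equation}\label{sums}
E^\lambda[\Sigma_2^2]\le C,\qquad E^\lambda[\Sigma_4]\le C\Theta^{1/3},\qquad\lambda\in[0,1].
\end{equation}

\medskip
{\it Step 2: a Wronskian.} For $t\in[0,1]$, set $X=B_1+\lambda\xi_t$, $X'=B_1+\lambda'\xi_t$, and
\[
\mathcal K(t)=E\big[\cE_t^\mu\,F(X)\cdot F(X')\big].
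\]
We have $\mathcal K(0)=1$, and we must estimate $\mathcal K(1)$. The polynomial
\[
\Pi(t,x,x')=E\big[F(x+B_1-B_t)\cdot F(x'+B_1-B_t)\big]
\]
solves $\partial_t\Pi+\frac12\sum_i(\partial_{x_i}+\partial_{x'_i})^2\Pi=0$. By It\^o's formula, the finite variation part of $\cE^\mu_t\,\Pi(t,B_t+\lambda\xi_t,B_t+\lambda'\xi_t)$ has density $\cE_t^\mu\,u_t\cdot((\lambda-\mu)\nabla_x+(\lambda'-\mu)\nabla_{x'})\Pi$. Therefore, for almost every $t$,
\begin{equation}\label{Kprime}
\mathcal K'(t)=\frac{\lambda-\lambda'}2\,E\big[\cE^\mu_t\,u_t\cdot\cJ(X,X')\big],\qquad
\cJ_i(x,x')=\partial_iF(x)\cdot F(x')-F(x)\cdot\partial_iF(x').
\end{equation}
By (\ref{eigen}),
\begin{equation}\label{conserved}
\sum_i(\partial_{x_i}+\partial_{x'_i})\cJ_i(x,x')=\nabla F(x)[x]\cdot F(x')-F(x)\cdot\nabla F(x')[x'].
\end{equation}
The essential point is that the orders $q_\alpha$ have cancelled.

\medskip
{\it Step 3: integration by parts.} Fix $t\in[t_j,t_{j+1})$ with $1\le j\le J$. Apply (\ref{div}) to $\Phi=\Delta_j\chi_j\cE^\mu_t\cJ(X,X')$. At $(X,X')$, the right-hand side of (\ref{conserved}) equals $B_1\cdot\cJ$ plus two terms linear in $\xi_t$. So $B_1\cdot\Phi$ cancels, and we are left with
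\begin{equation}\label{afteribp}
E\big[\cE^\mu_t\,u_t\cdot\cJ\big]=-E\big[\cE^\mu_t\,\Delta_j\,(\chi_j\mathcal R+\D\chi_j\cdot\cJ)\big],
\end{equation}
where
\begin{align*}
\mathcal R={}&\lambda\nabla F(X)[\xi_t]\cdot F(X')-\lambda'F(X)\cdot\nabla F(X')[\xi_t]\\
&+\sum_{i,k}\D_i\xi_t^k\,(\lambda\partial_{x_k}+\lambda'\partial_{x'_k})\cJ_i+\D\log\cE^\mu_t\cdot\cJ .
\end{align*}
For $1\le l\le j$, let $\theta_l=(t\wedge t_{l+1}-t_l)/\tau_l\in[0,1]$ and $\zeta_l=(B_{t\wedge t_{l+1}}-B_{t_l})/\sqrt{\tau_l}$. Then
\[
\xi_t=\sum_{l=1}^j\theta_l\sqrt{\tau_l}\,w_l,\qquad\D\xi_t=\sum_{l=1}^j\theta_lM_l,
\]
\[
\D\log\cE_t^\mu=-\mu\xi_t-\sum_{l=1}^j\tau_l^{-1/2}\big(\mu M_l\zeta_l+\mu^2\theta_lM_lw_l\big).
\]
Let $Q_l=(M_lM_l^T)^{1/2}+(M_l^TM_l)^{1/2}$. We have $\|Q_l\|\le Cb_l$ and, by the singular value decomposition, $|y\cdot M_ly'|^2\le(y\cdot Q_ly)(y'\cdot Q_ly')$ for all $y,y'$. Define
\[
W_l(x)=\sqrt{\tau_l}\sum_\eta|\nabla F(x)[\eta]|+\tau_l|\nabla^2F(x)[M_l]|,\qquad
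U_l(x)=\Big(\tau_l\sum_\alpha\nabla F^\alpha(x)\cdot Q_l\nabla F^\alpha(x)\Big)^{1/2},
\]
where $\eta$ runs over the four vectors $w_l$, $M_l\zeta_l$, $M_lw_l$ and $H_lv_l$. The formulas above and (\ref{Dchi}) give
\begin{equation}\label{Rbound}
|\chi_j\mathcal R+\D\chi_j\cdot\cJ|\le C\sum_{l=1}^j\frac1{\tau_l}\Big(W_l(X)|F(X')|+W_l(X')|F(X)|+U_l(X)U_l(X')\Big).
\end{equation}

\medskip
{\it Step 4: summation over the scales.} We apply Lemma \ref{deriv} to the drift $u\1_{[0,t]}$. The corresponding probability $\cE^\lambda_t\cdot P$ agrees with $\cE^\lambda_1\cdot P$ on $\cF_{t_j}$. Under it, and given $\cF_{t_l}$, the vector $\zeta_l$ is Gaussian, with covariance at most $I_d$ and mean of norm at most $1$. Hence the fourth moments of $M_l$ and of the four vectors $\eta$ are at most $CE^\lambda[b_l^4]$. All these are $\cF_{t_{l+1}}$-measurable, so (\ref{d1}) yields
\[
E\big[\cE^\lambda_tW_l(X)^2\big]\le Cy_l^2,\qquad y_l^2:=r_{l+1}(E^\lambda b_l^4)^{1/2}.
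\]
Conditioning on $\cF_{t_j}$, we have
\[
E\big[\cE^{\lambda'}_t\Delta_j^2|F(X')|^2\big]=x_j^2,\qquad x_j^2:=E^{\lambda'}\big[\Delta_j^2|F(X^{\lambda'})|^2\big].
\]
Finally, (\ref{d2}) applied to $\Delta_j^2Q_l$ at time $t_j$, and to $Q_l$ at time $t_l$, gives
\begin{align*}
E\big[\cE_t^\lambda\Delta_j^2U_l(X)^2\big]&\le C\,2^{j-l}\tilde x_j^2,&\tilde x_j^2&:=r_j(E^\lambda\Delta_j^4)^{1/2},\\
E\big[\cE_t^{\lambda'}U_l(X')^2\big]&\le C\tilde y_l^2,&\tilde y_l^2&:=r_l(E^{\lambda'}b_l^2)^{1/2}.
\end{align*}
None of these four sequences depends on $t$. By (\ref{sumr}), (\ref{sums}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{l2}
\sum_jx_j^2+\sum_l\tilde y_l^2\le C,\qquad\sum_ly_l^2+\sum_j\tilde x_j^2\le C\Theta^{1/6}.
\end{equation}

Since $S\le1$, we have $\cE_t^\mu\le e^{1/8}(\cE^\lambda_t\cE^{\lambda'}_t)^{1/2}$. Insert (\ref{Rbound}) in (\ref{afteribp}), use the Cauchy--Schwarz inequality, and integrate (\ref{Kprime}). The $j$th time interval has length $\tau_j$, and $\tau_j/\tau_l=2^{-(j-l)}$. So the first and third terms of (\ref{Rbound}) contribute to $|\mathcal K(1)-1|$ at most
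\[
C\sum_{l\le j}\big(2^{-(j-l)}x_jy_l+2^{-(j-l)/2}\tilde x_j\tilde y_l\big).
\]
By Young's convolution inequality and (\ref{l2}), this is at most $C\Theta^{1/12}$. The second term of (\ref{Rbound}) is treated like the first, with $\lambda$ and $\lambda'$ exchanged.
\end{proof}

With these three lemmas at hand, we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the statement fails. Then there are $K$, $p>0$ and polynomial maps $F_n\in\cC(K)$ with $P(|F_n|\le1/n)>p$. Along a subsequence, $|F_n|$ converges in law to some $R$, and $p_\infty=P(R=0)\ge p$. By (\ref{PZ}), $p_\infty<1$. Choose $\varepsilon_n\to0$ so slowly that $A_n=\{|F_n(B_1)|\le\varepsilon_n\}$ satisfies $P(A_n)\to p_\infty$. We use the notation $h_j,\Delta_j,e_j,\Theta$ for $A=A_n$, and we proceed in three steps.

\medskip
{\it Step 1: we have $\Theta\to0$.} Fix $\delta>0$ and let $\nu$ be the first $j\ge0$ with $e_j\ge\delta$. Consider the drift given by $w_j=\1_{\{\nu=j\}}\nabla h_j/|\nabla h_j|$. Its energy is at most $1$. For $k\ge1$, (\ref{d1}) with $\lambda=0$ and (\ref{sumr}) give
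\[
E\big|\nabla^kF_n(B_1)[\xi_1^{\otimes k}]\big|^2=\sum_j\tau_j^k\,E\big|\nabla^kF_n(B_1)[w_j^{\otimes k}]\big|^2\le k!\sum_jr_j\,P(\nu=j)^{1/2}\le k!\sqrt K .
\]
Thus the $k$th Taylor coefficient of $\lambda\mapsto F_n(X^\lambda)$ has $L^2$ norm at most $K^{1/4}/\sqrt{k!}$. These drifts are therefore admissible, with $Y_n=0$ and Taylor polynomials. By (\ref{corr}) and Lemma \ref{invariance},
\[
\delta\,P(\nu<\infty)\le E[\1_{A_n}\varphi]\to0 .
\]
So $\sup_je_j\to0$ in probability. Since $\Theta\le E[\sup_je_j^2\,\sum_je_j^2]$, Lemma \ref{mart}(i) and (iii) imply $\Theta\to0$.

\medskip
{\it Step 2: the drifts (\ref{gradrift}) are admissible, for any $\beta$ and any $J=J_n$.} Let $N\sim\mathcal N(0,1)$ be independent of $B$. Put $Y_n=-\frac12(\varphi+\sqrt{1-S}\,N)$, which is bounded in $L^2$, and $G_n(\lambda)=e^{\lambda Y_n}F_n(X^\lambda)$. Integrating $N$ out and using Lemma \ref{kernel} and Step 1, we find
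\[
E\big[G_n(\lambda)\cdot G_n(\lambda')\big]=e^{\mu^2/2}E^\mu\big[F_n(X^\lambda)\cdot F_n(X^{\lambda'})\big]\to e^{\mu^2/2}=E\big[e^{\lambda N/2}e^{\lambda'N/2}\big],
\]
uniformly on $[0,1]^2$. Let $\pi_{n,k}$ be the Lagrange interpolation polynomial of $G_n$ at the nodes $i/k$, $0\le i\le k$. For fixed $k$, the quantity $\|G_n(\lambda)-\pi_{n,k}(\lambda)\|_{L^2}^2$ is a linear combination of the scalar products above, with bounded coefficients that do not depend on $n$. It therefore converges, uniformly in $\lambda$, to the corresponding quantity for the function $\lambda\mapsto e^{\lambda N/2}$. The Lagrange remainder formula gives
\[
\delta_k\le\frac{\big\|(|N|/2)^{k+1}e^{|N|/2}\big\|_{L^2}}{(k+1)!}\le\frac{C^k}{\sqrt{k!}},
\]
and (\ref{adm}) holds.

\medskip
{\it Step 3: conclusion.} Since $\sum_{j\ge1}E[\Delta_j^2]={\rm Var}(\1_{A_n})$, Lemma \ref{mart}(ii) allows us to choose $J$ with $\sum_{j=1}^JE[e_j^2]\ge\frac14{\rm Var}(\1_{A_n})$. As $(\nabla h_j)$ is a martingale,
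\[
E\big[v_j\cdot\sqrt{\tau_j}\,\nabla h_j\big]=t_jE[e_j^2]-\tfrac12t_{j-1}E[e_{j-1}^2].
\]
We have $t_0=0$, and $t_j\ge\frac12$ for $j\ge1$. Summing over $1\le j\le J$ therefore gives at least $\frac1{16}{\rm Var}(\1_{A_n})$. Moreover $|\chi_j-\beta|\le\beta^3V_J$, and $E[V_J\sum_{j\le J}|v_j|e_j]$ is bounded by a universal constant $C$, by Lemma \ref{mart}. So (\ref{corr}) yields
\[
\liminf_nE[\1_{A_n}\varphi]\ge\frac\beta{16}\,p_\infty(1-p_\infty)-C\beta^3 .
\]
For small $\beta$ this is positive, which contradicts Step 2 and Lemma \ref{invariance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tv}]
Let $F\in\mathcal H_q$ with $E[F^2]=1$ and $E[F^4]\le K$. Let $D$ be the Malliavin derivative and $\Gamma=\|DF\|^2/q$. We have $E[\Gamma]=1$, and ${\rm Var}(\Gamma)\le(E[F^4]-3)/3$ by \cite[Lemma 5.2.4]{NPbook}. The coordinates of $DF/\sqrt q$ in an orthonormal basis lie in $\mathcal H_{q-1}$, so they form an element of $\cC(K)$. By Theorem \ref{main},
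\[
E\Big[\frac\eta{\Gamma+\eta}\Big]\le\omega_K(\eta),\qquad\eta>0,
\]
for a function $\omega_K$, depending only on $K$, that tends to $0$ at $0$.

Let $\psi$ be smooth with compact support. Integration by parts gives
\[
E\Big[\psi'(F)\frac\Gamma{\Gamma+\eta}\Big]=E\Big[\psi(F)\Big(\frac F{\Gamma+\eta}+\frac{\langle DF,D\Gamma\rangle}{q(\Gamma+\eta)^2}\Big)\Big].
\]
Since $|\langle DF,D\Gamma\rangle|\le2\Gamma\|D^2F\|$ and $E\|D^2F\|^2\le q^2$, this is at most $2\|\psi\|_\infty/\eta$ in absolute value. The law $\rho$ of $F$ is thus the sum of two positive measures. One has mass at most $\omega_K(\eta)$. The other has a density whose variation, and hence whose supremum, is at most $2/\eta$. This proves (i). It also shows that the translates of $\rho$ satisfy, in variation norm,
\begin{equation}\label{translate}
\|\rho(\cdot+h)-\rho\|\le2\omega_K(\eta)+2|h|/\eta .
\end{equation}

For (ii), suppose that $F_\infty$ is not a.s.\ zero. By uniform integrability, $E[F_n^2]\to E[F_\infty^2]>0$. Let $\rho_n$ and $\rho_\infty$ be the laws of $F_n$ and $F_\infty$, and let $g_\sigma=\mathcal N(0,\sigma^2)$. By (\ref{translate}) and scaling, $\limsup_n\|\rho_n-\rho_n*g_\sigma\|\to0$ as $\sigma\to0$. By lower semicontinuity, $\|\rho_\infty-\rho_\infty*g_\sigma\|\to0$ as well, so $\rho_\infty$ has a density. Finally, $\|\rho_n*g_\sigma-\rho_\infty*g_\sigma\|\to0$ for each $\sigma$, by Scheff\'e's lemma. Hence $\|\rho_n-\rho_\infty\|\to0$.
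\end{proof}

\section{Our quantitative results}

If the number of scales is allowed to appear in the estimates, a single adapted line suffices, and the bounds become explicit.

\begin{theorem}\label{quant}
There is a universal constant $C$ with the following properties. Let $K\ge3$ and $p\in(0,1/2]$, and put $\ell=\log(K/p)\,\log\big((\log K)/p\big)$.
\begin{enumerate}
\item[(i)] If all coordinates of $F\in\cC(K)$ have order at most $q$, where $q\ge1$, then
\[
P\big(|F|<e^{-C\ell\log(2q)}\big)\le p .
\]
\item[(ii)] Let $Z$ be a standard complex Gaussian vector in $\C^d$, and let $F:\C^d\to\C^{d'}$ be a holomorphic polynomial map, of any degree, with $E|F(Z)|^2=1$ and $E|F(Z)|^4\le K$. Then
\[
P\big(|F(Z)|<e^{-C\ell}\big)\le p .
\]
\end{enumerate}
\end{theorem}

Two examples show how far these bounds are from the truth, for fixed $p$.
\begin{enumerate}
\item For $F(z)=z^q/\sqrt{q!}$ one can take $K=4^q$, and $\log|F(Z)|$ is typically close to $-\frac12q\log q$. So the order $\log K\log\log K$ in (ii) is optimal.
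\item For a product of $q$ independent real standard Gaussians, $K=3^q$ and $-\log|F|$ is typically of order $q$. So (i) is optimal up to the factor $\log q\,\log\log K$.
\end{enumerate}

The proof of (i) requires a bound on $F$ at complex points of an adapted line.

\begin{lemma}\label{complex}
Let $F$ be as in Theorem \ref{quant}(i), and let $J$ be the smallest positive integer with $2^J\ge q$. For every drift of energy at most $S_0$ and every $\lambda\in\C$,
\[
E|F(X^\lambda)|\le2K^{1/4}\exp\big(5J|\lambda|^2S_0\big).
\]
\end{lemma}

\begin{proof}
Cut $[0,1]$ into the $J$ intervals $[t_{j-1},t_j]$, $1\le j<J$, and $[t_{J-1},1]$. Let $\xi^{(j)}$, $\varphi_j$ and $S_j$ be the contributions of the $j$th interval to $\xi_1$, $\varphi$ and $S$. Put $y=J\,{\rm Im}\lambda$ and, for $z\in\C^J$,
\[
\Phi(z)=F\Big(B_1+\sum_jz_j\xi^{(j)}\Big)\exp\sum_j\Big(-\frac12z_j\varphi_j-\frac14z_j^2S_j+\frac{17}4\,iy\,z_jS_j\Big).
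\]
Write $z=a+ib$. Let $E^a$ and $X^a$ refer to the drift equal to $a_ju$ on the $j$th interval, with shift parameter $1$. Then
\begin{equation}\label{Phinorm}
E|\Phi(z)|^2=E^a\Big[\Big|F\Big(X^a+i\sum_jb_j\xi^{(j)}\Big)\Big|^2\exp\sum_j\frac{b_j^2-17yb_j}2\,S_j\Big].
\end{equation}
In particular, $\Phi$ is an entire function with values in $L^2$, and it is bounded when $b$ is bounded. By the three lines theorem, $b\mapsto\log\sup_a\|\Phi(a+ib)\|_{L^2}$ is convex.

Suppose that $b_j=y$ and that the other coordinates of $b$ vanish. By (\ref{Phinorm}) and Taylor's formula,
\[
\|\Phi(z)\|_{L^2}\le\sum_{k\ge0}\frac1{k!}\big(E^a|\nabla^kF(X^a)[T_k]|^2\big)^{1/2},\qquad T_k=e^{-4y^2S_j}(y\xi^{(j)})^{\otimes k}.
\]
The term $k=0$ is at most $1$. If $j<J$, then $T_k$ is $\cF_{t_j}$-measurable and $|\xi^{(j)}|^2\le2\tau_jS_j$. Since $s^ke^{-8s}\le k!\,8^{-k}$, we get $\|T_k\|^2\le k!\,(\tau_j/4)^k$. By (\ref{d1}), the $k$th term is at most $2^{-k}K^{1/4}$. If $j=J$, then $|\xi^{(j)}|^2\le2S_j/q$, so $\|T_k\|^2\le k!\,(4q)^{-k}$, and the same bound follows from $E\|\nabla^kF\|^2\le q^k$. In both cases $\|\Phi(z)\|_{L^2}\le2K^{1/4}$.

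The vector $({\rm Im}\lambda,\ldots,{\rm Im}\lambda)$ is the average of these $J$ vectors $b$. By convexity, $\|\Phi(\lambda,\ldots,\lambda)\|_{L^2}\le2K^{1/4}$. By (\ref{Phinorm}), this implies
\[
E^{{\rm Re}\lambda}|F(X^\lambda)|^2\le4\sqrt K\exp\big(9J({\rm Im}\lambda)^2S_0\big),
\]
and (\ref{contig}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
In case (ii) we identify $\C^d$ with $\R^{2d}$ and rescale, so that $F$ is again evaluated at $B_1$. Constants $C$ are universal.

\medskip
{\it Step 1: a line ending where $F$ is large.} Let $G=\{|F|^2\ge1/2\}$, and let $e^{-H}$ be its Gaussian measure. The Paley--Zygmund inequality gives $H\le\log(4K)$. We use F\"ollmer's drift \cite{Fo,Le}, that is, the drift $u$ of Brownian motion conditioned to end in $G$. If $B$ denotes the driving Brownian motion of the conditioned process, then almost surely
\[
B_1+\int_0^1u_t\,dt\in G\qquad\mbox{and}\qquad\varphi+S/2=H .
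\]
(Both sides of the last identity are the logarithm of the density of the conditioned law.) Since $E[e^{-\varphi/2-S/8}]\le1$, we obtain $E[e^{S/8}]\le2\sqrt K$. Stop the drift when its energy reaches $S_0=8\log(2\sqrt K/p)$. The stopped drift satisfies $P(X^1\in G)\ge1-p$.

\medskip
{\it Step 2: an upper bound in a disc.} In case (i), Lemma \ref{complex} applies. In case (ii), $\lambda u$ is a drift of energy at most $|\lambda|^2S_0$ for every complex $\lambda$, so (\ref{contig}) gives the same bound with $J=1$. The function $\lambda\mapsto|F(X^\lambda)|$ is subharmonic. Its supremum on $\{|\lambda-1|\le2e\}$ is thus at most a constant times its integral over $\{|\lambda|\le8\}$. By Markov's inequality, this supremum is at most $e^{CJS_0}$ with probability at least $1-p$.

\medskip
{\it Step 3: back to the origin.} Put $r=p/\sqrt{S_0}$. On the intersection of the events of Steps 1 and 2, apply Cartan's estimate to
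\[
g(\lambda)=\langle F(X^\lambda),F(X^1)\rangle/|F(X^1)|^2,
\]
with $\eta=pr/8$. We find that $|F(X^\lambda)|>\varepsilon:=\exp(-CJS_0\log(S_0/p))$ for all $\lambda\in[0,1]$ outside a set of measure $pr$. Hence
\[
\frac1r\int_0^rP\big(|F(X^\lambda)|\le\varepsilon\big)\,d\lambda\le3p .
\]
For $\lambda\in[0,r]$ we have $E|\cE_1^\lambda-1|\le(e^{\lambda^2S_0}-1)^{1/2}\le2p$. By Girsanov's theorem, $P(|F(B_1)|\le\varepsilon)\le5p$. Since $S_0\log(S_0/p)\le C\ell$ and, in case (i), $J\le C\log(2q)$, it remains to replace $p$ by $p/5$.
\end{proof}

Two questions are left open. We do not know whether the factor $\log(2q)$ can be removed from Theorem \ref{quant}(i), which would be the natural quantitative form of Theorem \ref{main}. Nor do we describe the set of all limit laws when the order is unbounded. Theorem \ref{tv} shows that, for unit variance and a given bound on the fourth moment, it is a compact set of densities in $L^1(\R)$.

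\end{document}
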